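\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\textbf{\Large An elementary proof of global attractivity for a
nonautonomous Nicholson's equation with mixed monotonicities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip .5cm

\begin{abstract}
We give a short, self-contained proof of the criterion of Faria and Prates
for the global attractivity of the positive equilibrium of a Nicholson's
equation with several pairs of time-varying delays. The upper and lower
limits of a solution satisfy two inequalities whose sum contradicts
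$\tanh z<z$, unless both limits equal the equilibrium. The proof uses no
auxiliary difference equation, no Schwarzian derivative and no external
permanence theorem.
\end{abstract}

\section{Introduction}

In the blowflies equation of Gurney, Blythe and Nisbet \cite{GBN},
\[
x'(t)=-\delta x(t)+p\,x(t-\tau)e^{-ax(t-\tau)}\qquad(p,a,\delta,\tau>0),
\]
both factors of the birth term carry the same delay. If the delays differ,
as in
\begin{equation}\label{two}
x'(t)=-\delta x(t)+p\,x(t-\tau)e^{-ax(t-\sigma)},
\end{equation}
the birth term increases with one past value of $x$ and decreases with
another, and one speaks of \emph{mixed monotonicity}. For $p>\delta$ and
$\tau\ge\sigma$, El-Morshedy and Ruiz-Herrera \cite{ER19} proved that the
positive solutions of \eqref{two} converge to $a^{-1}\log(p/\delta)$ when
$(e^{\delta\sigma}-1)\log(p/\delta)\le1$. Berezansky and Braverman
\cite{BB17} asked for stability criteria for a nonautonomous version of
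\eqref{two}; see also \cite{ER24} for later work on nonautonomous equations
with one pair of delays.

Our subject is the equation with $m$ pairs of delays
\begin{equation}\label{N}
x'(t)=\beta(t)\bigg(\sum_{j=1}^m p_j\,x(t-\tau_j(t))\,
e^{-a_jx(t-\sigma_j(t))}-\delta x(t)\bigg),\qquad t\ge t_0 .
\end{equation}
Long and Gong \cite{LG} showed that its positive solutions tend to zero if
$\sum_jp_j\le\delta$. Otherwise there is a positive equilibrium $K$, and the
main theorem of Faria and Prates \cite[Theorem 3.3]{FP} states that $K$
attracts all positive solutions provided that
\begin{equation}\label{FPcond}
\frac{a^+}{a^-}<\frac32\qquad\text{and}\qquad
a^+K(e^{\delta\zeta_M}-1)\le1,
\end{equation}
where
\[
a^+=\max_ja_j,\qquad a^-=\min_ja_j,\qquad
\zeta_M=\max_j\,\limsup_{t\to\infty}\int_{t-\sigma_j(t)}^t\beta(s)\,ds .
\]
Their proof takes permanence from \cite{BB16}. It then constructs an
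auxiliary map $h$, checks that $h$ is defined on a large enough interval and
has negative Schwarzian derivative, and applies global attractivity results
for $x_{n+1}=h(x_n)$. Faria \cite{F23} later treated equations in which all
coefficients depend on time, and showed that several hypotheses of \cite{FP}
can be dropped. That proof also passes through a difference equation with
negative Schwarzian derivative.

Here we prove the theorem of \cite{FP} by calculus alone. As in
\cite{ER19,FP,F23}, we estimate a solution along sequences on which it
approaches its upper and lower limits. From \cite{F23} we take the
comparison of a sum of exponentials with a single one. This makes the first
condition in \eqref{FPcond} unnecessary, and we claim no novelty for its
omission. The main simplification is in the last step: when the two
estimates are written for reciprocals and added, all parameters cancel, and
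an impossible inequality for the hyperbolic cotangent remains. The
preliminary steps are shortened as well, and need no separate treatment of
convergent solutions or of vanishing delays.

The setting is that of \cite{FP}. The constants $p_j,a_j,\delta$ are
positive, the functions $\beta,\tau_j,\sigma_j$ are continuous on
$[t_0,\infty)$, and for some constants $\beta^-,\beta^+,\tau$,
\[
0<\beta^-\le\beta(t)\le\beta^+,\qquad
0\le\tau_j(t),\sigma_j(t)\le\tau\qquad(1\le j\le m).
\]
We assume throughout that $p:=\sum_jp_j>\delta$. The function
\[
f(y)=\frac1\delta\sum_{j=1}^mp_je^{-a_jy},\qquad y\ge0,
\]
decreases strictly from $p/\delta$ to $0$, and $K>0$ is defined by $f(K)=1$.
By a \emph{solution} we mean a solution of \eqref{N} whose initial function
on $[t_0-\tau,t_0]$ is continuous and nonnegative, with $x(t_0)>0$. As long
as a solution is positive,
\[
-\delta\beta^+x(t)\le x'(t)\le p\beta^+\max_{[t-\tau,t]}x ,
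\]
so it can neither vanish nor blow up in finite time. Solutions are therefore
defined and positive on $[t_0,\infty)$. We call $K$ \emph{globally
attractive} if every solution tends to $K$ as $t\to\infty$.

Section 2 bounds each solution from above and away from zero. The proof of
the criterion is completed in Section 3, where we also recover a sharper
variant indicated in \cite{FP}. Section 4 contains some closing comments.

\section{Permanence}

We only need the permanence of each individual solution. As in
\cite{BB16,F23}, we look at the times when a solution reaches a new maximum
or minimum. A Lipschitz bound for $\log x$ makes the argument brief.

\begin{thm}\label{perm}
For every solution $x(t)$ of \eqref{N}, the numbers
\[
l:=\liminf_{t\to\infty}x(t),\qquad L:=\limsup_{t\to\infty}x(t)
\]
satisfy $0<l\le L<\infty$.
\end{thm}

\begin{proof}
From $x'\ge-\delta\beta^+x$ we get
$x(t-\tau_j(t))\le e^{\delta\beta^+\tau}x(t)$ for $t\ge t_0+\tau$. Hence, by
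\eqref{N} and $p>\delta$,
\begin{equation}\label{lip}
|(\log x)'(t)|\le C:=p\beta^+e^{\delta\beta^+\tau},\qquad t\ge t_0+\tau .
\end{equation}
Suppose that $t>t_0+2\tau$ and $x(t)=\max_{[t_0,t]}x$. Then $x'(t)\ge0$ and
$x(t-\tau_j(t))\le x(t)$ for all $j$, so \eqref{N} gives
$\sum_jp_je^{-a_jx(t-\sigma_j(t))}\ge\delta$. Thus $x(t-\sigma_j(t))\le K$
for some $j$, and $x(t)\le Ke^{C\tau}$ by \eqref{lip}. If instead
$x(t)=\min_{[t_0,t]}x$, these inequalities are reversed:
$x(t-\sigma_j(t))\ge K$ for some $j$, and $x(t)\ge Ke^{-C\tau}$. So $x$
never leaves the smallest interval containing $x([t_0,t_0+2\tau])$ and the
points $Ke^{\pm C\tau}$, which is a compact subset of $(0,\infty)$.
\end{proof}

\section{Global attractivity of the positive equilibrium}

We use the fluctuation lemma (see e.g.\ \cite{Smith}): \emph{if $x$ is a
bounded $C^1$ function on $[t_0,\infty)$, then each of its lower and upper
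limits $l,L$ is the limit of $x(t_n)$ for some $t_n\to\infty$ with
$x'(t_n)\to0$.} (Take points of local extremum if $l<L$, and apply the mean
value theorem on $[n,n+1]$ if $l=L$.)

The estimates below are a rearranged form of those in \cite{ER19,FP}. They
require no restriction on $\zeta_M$.

\begin{lem}\label{key}
Let $c=e^{\delta\zeta_M}-1$. For every solution of \eqref{N},
\begin{equation}\label{est}
0\le L-K\le cL\big(f(l)-1\big),\qquad 0\le K-l\le cl\big(1-f(L)\big).
\end{equation}
\end{lem}

\begin{proof}
Write \eqref{N} as $x'(t)=\delta\beta(t)\big(G(t)-x(t)\big)$, where
\[
G(t)=\frac1\delta\sum_jp_j\,x(t-\tau_j(t))\,e^{-a_jx(t-\sigma_j(t))}.
\]
Then $lf(L)\le\liminf_{t\to\infty}G(t)\le\limsup_{t\to\infty}G(t)\le Lf(l)$.
With $E(t)=\exp\big(\delta\int_{t_0}^t\beta\big)$, every constant $\gamma$
satisfies
\begin{equation}\label{mono}
\big((x-\gamma)E\big)'=\delta\beta\,(G-\gamma)E .
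\end{equation}

Take $t_n\to\infty$ with $x(t_n)\to L$ and $x'(t_n)\to0$. Since
$\beta\ge\beta^-$, we have $G(t_n)\to L$. Among the $m$ points
$t_n-\sigma_j(t_n)$, let $s_n$ be one at which $x$ is smallest. Passing to a
subsequence, assume that $x(s_n)\to\lambda\in[l,L]$. From
\[
G(t_n)\le f(x(s_n))\max_jx(t_n-\tau_j(t_n))
\]
we get $L\le Lf(\lambda)$. Hence $l\le\lambda\le K$, and $f(l)\ge1$. Now fix
$\gamma>Lf(l)\ge L$. By \eqref{mono}, $(\gamma-x)E$ is eventually
increasing, so for large $n$
\[
\gamma-x(s_n)\le\big(\gamma-x(t_n)\big)E(t_n)/E(s_n).
\]
Since $\limsup_nE(t_n)/E(s_n)\le1+c$ and $\gamma>L$, this yields
$\gamma-K\le(1+c)(\gamma-L)$, that is, $L-K\le c(\gamma-L)$. Letting
$\gamma\downarrow Lf(l)$ gives the upper bound for $L-K$.

Symmetrically, take $x(t_n)\to l$ with $x'(t_n)\to0$, let $s_n$ be a point
$t_n-\sigma_j(t_n)$ at which $x$ is largest, and assume that
$x(s_n)\to\lambda$. Now $l\ge lf(\lambda)$, and $l>0$ gives
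$K\le\lambda\le L$. For $\gamma<lf(L)\le l$, the function $(x-\gamma)E$ is
eventually increasing, whence $K-\gamma\le(1+c)(l-\gamma)$, that is,
$K-l\le c(l-\gamma)$. Let $\gamma\uparrow lf(L)$.
\end{proof}

\subsection{The main criterion}

The following statement contains \cite[Theorem 3.3]{FP}.

\begin{thm}\label{main}
Assume $p>\delta$ and
\begin{itemize}
\item[(H)] $a^+K(e^{\delta\zeta_M}-1)\le1$.
\end{itemize}
Then the equilibrium $K$ of \eqref{N} is globally attractive.
\end{thm}

\begin{proof}
Given a solution, put
\[
k=a^+K,\qquad u=a^+(L-K)\ge0,\qquad v=a^+(K-l)\ge0 .
\]
Since $f(K)=1$, the value $f(y)$ is a weighted mean of the numbers
$e^{a_j(K-y)}$, so $f(l)\le e^v$ and $f(L)\ge e^{-u}$. By (H), $c\le1/k$.
Multiplying \eqref{est} by $a^+$, we obtain
\[
u\le\Big(1+\frac uk\Big)(e^v-1),\qquad
v\le\Big(1-\frac vk\Big)(1-e^{-u}).
\]
If one of $u,v$ vanishes, so does the other, and $x(t)\to K$. If both are
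positive, then
\[
\frac1{e^v-1}\le\frac1u+\frac1k,\qquad
\frac1{1-e^{-u}}\le\frac1v-\frac1k .
\]
The left-hand sides equal $\frac12\coth\frac v2-\frac12$ and
$\frac12\coth\frac u2+\frac12$. Adding, we find
\[
\frac12\coth\frac u2+\frac12\coth\frac v2\le\frac1u+\frac1v ,
\]
which is impossible because $\coth z>1/z$ for $z>0$.
\end{proof}

\begin{rmk}
The inequality $\coth z>1/z$ amounts to the classical comparison of $e^y$
with $(2+y)/(2-y)$. Comparison with a linear fractional function is a known
device in stability theory; see Cull's enveloping method \cite{Cull} and the
work of Liz, Tkachenko, Trofimchuk and their coauthors \cite{LPRTT,LTT}.
\end{rmk}

The explicit criteria of \cite{FP} follow at once. For $m=1$, the next
statement is \cite[Theorem 3.1]{FP}.

\begin{cor}
If $p>\delta$ and
$\dfrac{a^+}{a^-}(e^{\delta\zeta_M}-1)\log\dfrac p\delta\le1$, then $K$ is
globally attractive.
\end{cor}

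\begin{proof}
From $\delta=\sum_jp_je^{-a_jK}\le pe^{-a^-K}$ we get
$a^-K\le\log(p/\delta)$, so (H) holds.
\end{proof}

\subsection{The case of comparable exponents}

This subsection is not needed for Theorem \ref{main}. In
\cite[Remark 3.4]{FP} it is noted that the proof given there works under
three weaker requirements. The first is that the Schwarzian derivative
$Sf=f'''/f'-\frac32(f''/f')^2$ be negative. The second is (H) with $a^+$
replaced by $|f'(K)|$, which is a weighted mean of the $a_j$. The third
concerns the domain of the auxiliary map. Adding reciprocals gives this
variant too, without the third requirement. The rational bounds in the proof
are of the type used in \cite{LPRTT,LTT}.

\begin{thm}\label{sharp}
Assume $p>\delta$, $K|f'(K)|(e^{\delta\zeta_M}-1)\le1$ and $Sf<0$ on
$(0,\infty)$. Then $K$ is globally attractive. The condition $Sf<0$ holds
whenever $a^+/a^-<2+\sqrt3$.
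\end{thm}

\begin{proof}
Put $b=|f'(K)|$, $U=L-K$ and $V=K-l$. By \eqref{est}, either $U=V=0$ or both
are positive. In the second case, \eqref{est} and $c\le1/(bK)$ give
\begin{equation}\label{rec}
\frac b{f(l)-1}\le\frac1U+\frac1K,\qquad
\frac b{1-f(L)}\le\frac1V-\frac1K .
\end{equation}
The function $g=|f'|^{-1/2}$ satisfies $g''=-\frac12g\,Sf>0$, so it lies
strictly above its tangent at $K$, except at $K$. With
$\mu=g'(K)/g(K)=f''(K)/(2b)>0$, this gives $|f'(K+z)|<b(1+\mu z)^{-2}$ for
all $z\ne0$ with $z>\max\{-K,-1/\mu\}$. Integrating over $[-V,0]$ and over
$[0,U]$, we get
\[
\frac b{f(l)-1}>\frac1V-\mu,\qquad \frac b{1-f(L)}>\frac1U+\mu ,
\]
where the first inequality is trivial if $\mu V\ge1$. Their sum contradicts
the sum of the inequalities \eqref{rec}.

The last assertion is a case of Kantorovich's inequality. Let
$M_r=\sum_jp_ja_j^re^{-a_jy}$, so that $Sf(y)<0$ means $2M_1M_3<3M_2^2$.
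Since $a_j(a_j-a^-)(a^+-a_j)\ge0$,
\[
(a^++a^-)M_2\ge M_3+a^+a^-M_1\ge2\sqrt{a^+a^-M_1M_3}.
\]
It therefore suffices that $(a^++a^-)^2<6a^+a^-$, which is equivalent to
$a^+/a^-<2+\sqrt3$.
\end{proof}

\begin{exmp}
Take $m=2$, $\delta=1$, $a_1=1$, $a_2=3$, $p_1=\frac34e$ and
$p_2=\frac14e^3$. Then $K=1$, $|f'(K)|=\frac32$ and $a^+/a^-=3$, so
\eqref{FPcond} fails. Theorem \ref{main} gives global attractivity for
$\zeta_M\le\log\frac43\approx0.288$, and Theorem \ref{sharp} for
$\zeta_M\le\log\frac53\approx0.511$. The latter applies, for instance, when
$\beta(t)=1+\sin^2t$ and $\sigma_j(t)\le\frac14$, whatever the bounded
delays $\tau_j(t)$ are.
\end{exmp}

\section{Conclusions}

The criterion of Faria and Prates, including the case of equality in (H),
follows from three elementary facts: $\log x$ is eventually Lipschitz,
$|x-\gamma|E$ is eventually increasing for suitable constants $\gamma$, and
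$\coth z>1/z$. The exponential form of the nonlinearity matters mainly in
the last of these, so the argument may be useful for other equations with
mixed monotonicity. We have not examined how far the bound on $\zeta_M$ is
from optimal, nor whether the assumption $Sf<0$ can be removed from Theorem
\ref{sharp}.

\end{document}
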